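\documentclass[a4paper,12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=true,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{On recolouring edges at Vizing's bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Every simple graph has a proper edge colouring with $\Delta+1$ colours, but in general neither single-edge recolourings nor Kempe changes connect all such colourings. We prove that single-edge recolourings do connect them, in every graph, once a single pair of adjacent edges is allowed to share a colour along the way. This gives an irreducible local Markov chain for edge colourings all the way down to Vizing's bound.
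\end{abstract}

\section{Introduction}

The number of colours that guarantees a proper edge colouring has been known since 1964.

\begin{theorem}[\cite{vizing}]\label{th:vizing}
A simple graph of maximum degree $\Delta$ has a proper $k$-edge-colouring for every $k\geq\Delta+1$.
\end{theorem}

All graphs in this paper are finite and simple. We write $\chi'(G)$ for the least number of colours in a proper edge colouring of $G$. The graph is of \emph{class~1} if $\chi'(G)=\Delta$, and of \emph{class~2} otherwise.

To sample the colourings of Theorem~\ref{th:vizing} with a Markov chain, one first needs moves that connect them all. The natural candidate is Glauber dynamics, which recolours one edge at a time and keeps the colouring proper. It is irreducible for $k\geq2\Delta$, but with $2\Delta-1$ colours there are colourings in which no edge can be recoloured (see~\cite{dklp}). The mixing results for this chain on general graphs, such as~\cite{wzz}, therefore need at least $2\Delta$ colours.

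De Meyer, Kardo\v{s}, Lagoutte and Perarnau~\cite{dklp}, following a question of Carlson, Chen, Feng and Vigoda~\cite{ccfv}, pose the problem of sampling for every $k\geq\Delta+1$, and they single out the lack of valid local moves as the main obstacle. Like Dotan and Linial~\cite{dl}, they allow \emph{conflicts}, that is, pairs of adjacent edges with the same colour. They prove that from any $k$-edge-colouring \emph{some} proper one can be reached without ever increasing the number of conflicts. A chain must be able to reach \emph{every} proper colouring, and we formulate this requirement as follows.

\begin{question}\label{qu:main}
Is there a constant $c$ such that, for every graph and every $k\geq\Delta+1$, any two proper $k$-edge-colourings are joined by a sequence of single-edge recolourings along which there are never more than $c$ conflicts?
\end{question}

Jacobson and Matthews~\cite{jm} proved a statement of this kind for Latin squares, and Hong and Mikl\'os~\cite{hm} did so for all bipartite graphs, already for $k\geq\Delta$. Further cases come from \emph{Kempe changes}, which exchange two colours on one component of the subgraph formed by these colours. Such a change can be carried out edge by edge with at most two conflicts. The following theorem was proved for triangle-free graphs by Bonamy, Defrain, Klimo\v{s}ov\'a, Lagoutte and Narboni~\cite{bdkln}, and then in general by Narboni.

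\begin{theorem}[\cite{narboni}]\label{th:narboni}
Kempe changes connect all proper $(\chi'(G)+1)$-edge-colourings of any graph $G$.
\end{theorem}

This leaves the optimal colourings of class~2 graphs, where Kempe changes provably fail. Mohar~\cite{mohar} had asked whether they always connect the $(\Delta+1)$-edge-colourings. McDonald, Mohar and Scheide~\cite{mms} showed that they do for $\Delta\leq3$, but that they do not in $K_{2p-1}$ for any prime $p\geq3$. To our knowledge, no constant bound was known for class~2 graphs in general. We answer Question~\ref{qu:main} for all graphs, with the best possible constant.

\begin{theorem}\label{th:main}
For every graph $G$ and every $k\geq\Delta+1$, the $k$-edge-colourings of $G$ with at most one conflict are connected under single-edge recolourings.
\end{theorem}

The conflict cannot be dispensed with, as recalled above. The bound on $k$ is also sharp, even in class~1: in a proper $\Delta$-edge-colouring of a $\Delta$-regular graph, recolouring any edge creates two conflicts.

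Our starting point is the key idea of~\cite{bdkln}. Vizing's argument only uses fans that are paths or comets, and to steer towards a \emph{prescribed} colouring one should also invert the fans that are cycles. In $K_5$ this cannot be done with Kempe changes. It is easy with the help of one uncoloured edge, and we show that it remains possible when that edge is already needed elsewhere in the graph. The induction on colour classes in~\cite{bdkln} requires a colour to spare, which we do not have. We delete one edge instead, and lift a recolouring sequence from the smaller graph. Lifting arguments for Kempe changes go back to~\cite{lvm} and were used for edge colourings in~\cite{mms}.

\subsection*{Sampling implications}

Let $\Omega$ be the set of $k$-edge-colourings of $G$ with at most one conflict. Consider the chain on $\Omega$ that picks an edge and a colour uniformly at random, and recolours the edge if the result lies in $\Omega$. It is symmetric and aperiodic, and by Theorem~\ref{th:main} it is irreducible. It therefore converges to the uniform distribution on $\Omega$. The proper colourings form a sizeable part of this set.

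\begin{theorem}\label{th:count}
If $G$ has $m\geq1$ edges and $k\geq\Delta+1$, then at least a fraction $1/(mk\Delta^2)$ of the colourings in $\Omega$ are proper.
\end{theorem}

An efficient sampler for all $k\geq\Delta+1$ would thus follow from a polynomial bound on the mixing time of this one chain. We do not prove such a bound.

\subsection*{Setting of the proof}

Fix $k\geq\Delta+1$. It is more convenient to leave an edge uncoloured than to carry a conflict. From now on, a \emph{colouring} is a proper partial edge colouring with colours from $\{1,\dots,k\}$, and its uncoloured edges are its \emph{holes}. A colouring is \emph{full} if it has no hole, and it is a \emph{state} if it has at most one. We write $m_\varphi(x)$, or $m(x)$, for the set of colours missing at a vertex $x$. A vertex incident with $h$ holes misses at least $h+1$ colours.

There are three \emph{moves} between states.
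\begin{itemize}
\item \emph{Erasing} an edge of a full colouring.
\item \emph{Filling} the hole with a colour missing at both its ends.
\item \emph{Shifting} a colour $a$ onto the hole $xy$. Here $a$ is missing at $x$ and appears on an edge $yz$. We give $a$ to $xy$ and uncolour $yz$, and we say that $yz$ is \emph{evicted}.
\end{itemize}
Shifts are the usual elementary steps of Vizing chains, see e.g.~\cite{bernshteyn}. Every move can be undone by a move. Two states are \emph{equivalent}, written $\varphi\sim\psi$, if a sequence of moves joins them. We prove the following.

\begin{theorem}\label{th:states}
For every graph and every $k\geq\Delta+1$, all states are equivalent.
\end{theorem}

This implies Theorem~\ref{th:main}. Indeed, every member of $\Omega$ extends some state, and two members extending the same state differ on at most one edge. Moreover, two states related by a move have a common extension in $\Omega$: for a shift, give $a$ to both $xy$ and $yz$.

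If we regard the hole as an additional colour, every move becomes a Kempe change, and we obtain the following.

\begin{corollary}\label{cor:kempe}
Any two proper $(\Delta+1)$-edge-colourings of a graph are joined by Kempe changes on at most two edges each, using one additional colour that never appears on more than one edge.
\end{corollary}

Vizing's proof turns any proper $(\Delta+2)$-edge-colouring into one with $\Delta+1$ colours by Kempe changes (see~\cite{mohar}). Corollary~\ref{cor:kempe} therefore strengthens the fact, due to Narboni~\cite{narboni}, that Kempe changes connect all proper $(\Delta+2)$-edge-colourings. Our proof does not use Theorem~\ref{th:narboni}.

An \emph{$(\alpha,\beta)$-chain} is a component of the spanning subgraph formed by the edges coloured $\alpha$ or $\beta$. It is an even cycle or a path, possibly a single vertex. A vertex that misses $\alpha$ or $\beta$ is an endpoint of its chain. To \emph{swap} a chain $K$ is to exchange its two colours, and we write $\varphi^K$ for the result.

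\section{Fans in the presence of a hole}\label{sec:fans}

Let $uy_0$ be a hole of a colouring $\varphi$. A \emph{fan} at $u$ is a sequence $(y_0,c_1,y_1,\dots,y_p,c_{p+1})$ such that $c_{i+1}$ is missing at $y_i$ for $0\leq i\leq p$, the edge $uy_i$ has colour $c_i$ for $1\leq i\leq p$, and $c_1,\dots,c_p$ are distinct. We say that it \emph{ends at $y_p$ with $c_{p+1}$}. To \emph{rotate it to $y_i$} is to give $c_{j+1}$ to $uy_j$ for all $j<i$ and to uncolour $uy_i$. In a state, this amounts to $i$ shifts.

We keep the three shapes of~\cite{bdkln}.
\begin{enumerate}
\item A fan is a \emph{path} if $c_{p+1}\in m(u)$.
\item A fan is a \emph{comet} if $c_{p+1}=c_q$ for some $q\leq p$. Then $y_{q-1}$ and $y_p$ are distinct, and both miss $c_q$.
\item A \emph{cycle} at $u$ is a sequence of edges $uy_1,\dots,uy_p$ with distinct colours $c_1,\dots,c_p$ such that $c_{i+1}$ is missing at $y_i$ for all $i$, indices being taken modulo $p$. To \emph{invert} it is to give $c_{i+1}$ to $uy_i$ for all $i$.
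\end{enumerate}
A fan can be extended, with any choice of missing colours, until it is a path or a comet.

We state all the tools first, and prove them in the subsections below. The first two are classical.

\begin{observation}\label{obs:slide}
Let $xy$ be the hole of a state $\varphi$, let $\alpha\in m(x)$ and $\beta\in m(y)$ be distinct, and suppose that the $(\alpha,\beta)$-chain $K$ at $y$ avoids $x$. Then moves with colours $\alpha$ and $\beta$ along $xy$ and $K$ lead to $\varphi^K$ with $xy$ coloured $\alpha$.
\end{observation}

We call this operation \emph{sliding} the hole along $K$.

\begin{lemma}\label{lem:vizing}
Consider a state with a hole at $u$, a path or comet $X$ at $u$, and a colour $\gamma\in m(u)$. A full colouring can be reached by moves that only use $\gamma$ and colours of $X$, in the following order: some shifts that keep the hole at $u$, one move that gives $\gamma$ to the hole, and some moves that involve no edge at $u$.
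\end{lemma}

The next three lemmas describe changes that need no second hole, wherever the first one may be.

\begin{lemma}\label{lem:two}
Let $\alpha,\beta$ be two colours. If two states have the same edges of colour $c$ for every $c\notin\{\alpha,\beta\}$, then they are equivalent.
\end{lemma}

In particular, we may swap any chain, and we may recolour an edge with a colour missing at both its ends.

\begin{lemma}\label{lem:cycle}
Inverting a cycle in a state yields an equivalent state.
\end{lemma}

\begin{lemma}\label{lem:star}
Two states that have the same restriction to $G-u$, for some vertex $u$, are equivalent.
\end{lemma}

\subsection*{Paths and comets: proofs of Observation~\ref{obs:slide} and Lemma~\ref{lem:vizing}}

\begin{proof}[Proof of Observation~\ref{obs:slide}]
If $K$ is a single vertex, fill $xy$ with $\alpha$. Otherwise shift $\alpha$ onto $xy$, which evicts the first edge $yz$ of $K$. Now $y$ misses $\beta$, the vertex $z$ misses $\alpha$, and the chain at $z$ is $K-y$. We conclude by induction on the length of $K$.
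\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:vizing}]
Let $\beta=c_{p+1}$. If $X$ is a path, rotate it to $y_p$. If $\beta=\gamma$, fill the hole. Otherwise $u$ misses both $\beta$ and $\gamma$, so the $(\gamma,\beta)$-chain at $y_p$ avoids $u$, and we slide along it.

If $X$ is a comet with $\beta=c_q$, the $(\gamma,\beta)$-chain at $u$ contains at most one of $y_{q-1}$ and $y_p$. Let $y_i$ be the first of the two that it does not contain, and rotate $X$ to $y_i$. If $i=q-1$, no edge coloured $\beta$ or $\gamma$ is affected. If $i=p$, the colour $\beta$ passes from $uy_q$ to $uy_{q-1}$, and both $y_q$ and $y_{q-1}$ were on the chain at $u$. In either case the chain at $y_i$ is unchanged and avoids $u$, and we slide along it.
\end{proof}

\subsection*{Two colours: a proof of Lemma~\ref{lem:two}}

\begin{proof}[Proof of Lemma~\ref{lem:two}]
All chains in this proof are $(\alpha,\beta)$-chains. The first three steps show that $\varphi\sim\varphi^K$ for every state $\varphi$ and every chain $K$. We may assume that $K$ has an edge.

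\medskip\noindent\emph{Step 1: $\varphi$ is full and $K$ is a path.}
Erase the first edge of $K$ and slide along the rest.

\medskip\noindent\emph{Step 2: $\varphi$ has a hole $xy$, and $x$ is an endpoint of $K$.}
Say that $x$ misses $\alpha$. It does not miss $\beta$, so it also misses some $\delta\notin\{\alpha,\beta\}$. A move with a colour outside $\{\alpha,\beta\}$ applies to $\varphi$ and $\varphi^K$ alike and leaves $K$ unchanged, so we are free to make such moves.

Grow a fan at $x$ from $y$ until it meets a vertex, possibly $y$, that misses $\alpha$ or $\beta$. If it meets none, we obtain a path or comet that avoids $\alpha$ and $\beta$. Lemma~\ref{lem:vizing}, with the colour $\delta$, then removes the hole without using $\alpha$ or $\beta$, and Step~1 applies. Otherwise, rotate the fan to the vertex that was met, and rename that vertex $y$.

If $y$ is the other endpoint of $K$ and misses $\alpha$, then it also misses a colour outside $\{\alpha,\beta\}$. In this case we repeat the procedure once, starting the fan with this colour and not stopping at $y$. A vertex met now misses $\alpha$ or $\beta$ and is neither $x$ nor $y$, so it lies outside $K$. Two cases remain.
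\begin{itemize}
\item The vertex $y$ lies outside $K$ and misses some $c\in\{\alpha,\beta\}$. In one of $\varphi$ and $\varphi^K$, the vertex $x$ does not miss $c$. Sliding along $K$ in that state and then erasing $xy$ produces the other state.
\item The vertex $y$ is the other endpoint of $K$ and misses $\beta$. Then $K+xy$ is an odd cycle. Shifting the hole once around it gives each edge of $K$ the colour that it did not have, and returns the hole to $xy$.
\end{itemize}

\noindent\emph{Step 3: any state and any chain.}
Suppose that $\varphi$ is full. By Step~1 we may assume that $K$ is a cycle. Erase one of its edges, swap the remaining path by Step~2, and fill the hole with the other colour.

In general we use induction on the least number of moves from $\varphi$ to a full colouring, which is finite by Lemma~\ref{lem:vizing}. Let the first of these moves give to the hole $xy$ a colour $a\in m(x)$. If $a\notin\{\alpha,\beta\}$, or if neither $x$ nor $y$ is on $K$, then the move applies to both $\varphi$ and $\varphi^K$ and leaves $K$ a chain, so we are done by induction. We may thus assume that $a=\alpha$ and, by Step~2, that $x$ is not on $K$ and $y$ has two edges in $K$. Let these be $yz$, coloured $\alpha$, and $yw$, coloured $\beta$.

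Shift $\alpha$ onto $xy$, so that the hole is $yz$, and swap the chain at $z$. This swap and the next ones are allowed by Step~2.
\begin{itemize}
\item If $K$ is a path, shift $\beta$ onto $yz$, swap the chain at $w$, and shift $\alpha$ onto $yw$. The result is $\varphi^K$.
\item If $K$ is a cycle, the chain that we swapped consisted of $K-yz$, the edge $xy$, and the chain $Q$ of $\varphi$ at $x$. Shift $\beta$ onto $yz$, which evicts $xy$, and swap $Q$ back. The result is $\varphi^K$.
\end{itemize}

\noindent\emph{Step 4: the lemma.}
Let $\varphi$ and $\psi$ be the two states, and let $F$ be the graph of the edges that are uncoloured or coloured $\alpha$ or $\beta$. It is the same for both states. Any two proper $2$-edge-colourings of a graph differ by swapping chains. Hence, if $F$ is $2$-edge-colourable, Step~3 shows that both states are equivalent to the same full colouring. Otherwise $\varphi$ has a hole $g$ and $\psi$ has a hole $h$, and both $F-g$ and $F-h$ are $2$-edge-colourable. By Step~3, it suffices to bring the hole from $g$ to $h$ using only $\alpha$ and $\beta$. Assume that $g\neq h$.

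If $F$ has maximum degree $2$, then $g$ and $h$ lie on the same odd cycle of $F$, and we shift the hole along it. Otherwise some vertex $y$ has three edges in $F$, namely $g=xy$, $h=yz$ and an edge $yw$. Say that $\varphi(yz)=\alpha$ and $\varphi(yw)=\beta$. Since $h$ is not incident with $x$, this vertex has degree at most $2$ in $F$, so it misses $\alpha$ or $\beta$. If it misses $\alpha$, we shift $\alpha$ onto $g$. If it does not and its chain avoids $y$, we swap this chain first.

In the remaining case, the chain at $x$ starts with colour $\alpha$ and reaches $y$. It cannot arrive through $wy$, as it would then close with $g$ an odd cycle of $F-h$. So it arrives through $zy$. Shift $\beta$ onto $g$, evicting $yw$. The chain at $y$ is now a cycle, so the chain at $w$ avoids $y$. Swap the latter and shift $\alpha$ onto $yw$. This evicts $h$.
\end{proof}

\subsection*{Cycles: a proof of Lemma~\ref{lem:cycle}}

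\begin{proof}[Proof of Lemma~\ref{lem:cycle}]
Let $X=(uy_1,\dots,uy_p)$ be a cycle of a state $\varphi$, and let $\psi$ be obtained by inverting it. We first treat the case where some $y_i$ misses two colours, say where $y_1$ misses a colour $b_0\neq c_2$. Fix $\gamma\in m(u)$.

Suppose that for some $j$ the $(\gamma,c_{j+1})$-chain at $y_j$ avoids $u$. This is the non-saturated case of~\cite{bdkln}, and we use their argument. Swap the chain, recolour $uy_j$ with $\gamma$, and then recolour $uy_i$ with $c_{i+1}$ for $i=j-1,j-2,\dots,j+1$ in turn. The result differs from $\psi$ only in the colours $\gamma$ and $c_{j+1}$, so Lemma~\ref{lem:two} applies. We may therefore assume that, for every $j$, the $(\gamma,c_{j+1})$-chain at $u$ ends at $y_j$.

Set $w_0=y_1$. As long as $b_i$ is present at $u$ and differs from $c_1,\dots,c_p$ and $b_0,\dots,b_{i-1}$, let $uw_{i+1}$ be the edge coloured $b_i$, and choose $b_{i+1}\in m(w_{i+1})$. Let $b_t$ be the last colour chosen. Note that $w_i$ misses $b_i$ in $\psi$ as well. If $b_t\notin m(u)$, we choose a $(\gamma,b_t)$-chain $K$ as follows.
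\begin{itemize}
\item If $b_t=c_{j+1}$, let $K$ be the chain at $w_t$. As $w_t\neq y_j$, it avoids $u$, $y_j$ and $y_{j+1}$.
\item If $b_t=b_s$ with $s<t$, and the chain at $w_s$ avoids $u$, let $K$ be this chain and discard all terms after $b_s$. If the chain at $w_s$ contains $u$, let $K$ be the chain at $w_t$, which avoids $u$ and $w_s$.
\end{itemize}
In each case $K$ is a chain of both $\varphi$ and $\psi$, and we swap it in both. The two states still differ by the inversion of the cycle $X$. The last vertex of the sequence now misses $\gamma$, and each earlier $w_i$ still misses $b_i$. So we may assume that $b_t\in m(u)$.

In both states, recolour $uw_i$ with $b_i$ for $i=t,\dots,0$ in turn. In the state obtained from $\varphi$, the colour $c_1$ is now missing at $u$. Recolouring $uy_i$ with $c_{i+1}$ for $i=p,\dots,2$ turns it into the state obtained from $\psi$. This settles the first case.

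\medskip
For the general case we use induction on the least number of moves from $\varphi$ to a full colouring. If $\varphi$ is full, erase $uy_1$, shift $c_{i+1}$ onto $uy_i$ for $i=1,\dots,p-1$, and fill $uy_p$ with $c_1$. If the hole is incident with some $y_i$, we are in the first case. Otherwise, consider the first move towards a full colouring. If it evicts no edge of $X$, it applies in the same way to $\varphi$ and $\psi$ and leaves $X$ a cycle, so we are done by induction. If it evicts an edge of $X$, say $uy_1$, then it shifts $c_1$ onto a hole $ux$. We continue by shifting $c_{i+1}$ onto $uy_i$ for $i=1,\dots,p$. The last shift evicts $ux$ and produces $\psi$.
\end{proof}

\subsection*{Stars: a proof of Lemma~\ref{lem:star}}

\begin{proof}[Proof of Lemma~\ref{lem:star}]
We use induction on the number of edges at $u$ on which the two states $\varphi$ and $\psi$ disagree. If such an edge $uy$ is the hole of one state, say $\varphi$, then $\psi(uy)\in m_\varphi(y)$. We give this colour to $uy$ by a fill or a shift. A shift evicts an edge on which the states already disagreed, so the number of disagreements drops.

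Assume now that every disagreeing edge $uy$ is coloured in both states. Again $\psi(uy)\in m_\varphi(y)$. If $\psi(uy)\in m_\varphi(u)$ for one of them, recolour it. Otherwise, map each disagreeing edge $uy$ to the edge at $u$ that has colour $\psi(uy)$ in $\varphi$, which also disagrees. Iterating this map yields a cycle at $u$, and we invert it by Lemma~\ref{lem:cycle}.
\end{proof}

\subsection*{Counting: a proof of Theorem~\ref{th:count}}

\begin{proof}[Proof of Theorem~\ref{th:count}]
Let $N$ be the number of full colourings, and fix an edge $uv$. We claim that at most $k\Delta N$ states have the hole $uv$. A \emph{marking} of a state selects one missing colour at each neighbour of $u$. Every full colouring has exactly $W=\prod_{y\in N(u)}(k-\deg y)$ markings, and every state with hole $uv$ has at least $W$.

Given a marked state with hole $uv$, follow the marks from $v$ to obtain a path or comet at $u$. If it is a path, let $R=y_p$. If it is a comet ending with $\beta$, let $\gamma=\min m(u)$, and let $R$ be the first of $y_{q-1},y_p$ whose $(\gamma,\beta)$-chain avoids $u$. Swap this chain, and exchange $\beta$ and $\gamma$ in the marks of its vertices. In both cases the marks now define a path from $v$ to $R$. Rotate it to $R$ and fill the hole with the mark of $R$. Finally, mark each vertex $y\neq v$ of this path with the former colour of $uy$, and mark $v$ with its least missing colour.

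The result is a marked full colouring. Knowing $R$, we can follow the new marks back from $R$ to $v$ and undo the rotation. If a swap was made, then $\gamma$ is the final colour of $uR$, and knowing $\beta\neq\gamma$ we can undo the swap too. So each marked full colouring arises at most $k\Delta$ times, which proves the claim.

A member of $\Omega$ with one conflict is obtained in two ways by giving the hole of a state the colour of one of the at most $2\Delta-2$ adjacent edges. Hence $|\Omega|\leq N+(\Delta-1)mk\Delta N\leq mk\Delta^2N$.
\end{proof}

\section{One hole too many}\label{sec:repairs}

Fix an edge $e=uv$ and let $H=G-u$. By induction, any two states of $G-e$ will be joined by moves. Seen in $G$, the states along the way have the extra hole $e$. We follow them with states of $G$ that have been repaired by one step of Vizing's argument. The difficulty is that a move in $G-e$ may destroy the fan or the chain on which the current repair relies.

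Throughout this section, $\varphi$ is a state of $G-e$, regarded as a colouring of $G$. We denote by $g$ its hole other than $e$, if there is one, and by $\theta$ its restriction to $H$. The symbol $\sim$ always refers to states of $G$. As in the proof of Vizing's theorem in~\cite{efk}, we look at the colours available in $H$: a vertex \emph{lacks} a colour if none of its edges in $H$ has this colour in $\theta$.

\begin{definition}\label{def:repair}
Let $\gamma\in m_\varphi(u)$. A \emph{repair of $\varphi$ with colour $\gamma$} is a state $\psi$ of $G$ with $m_\psi(u)=m_\varphi(u)\setminus\{\gamma\}$ that is of one of the following two kinds.
\begin{itemize}
\item It is \emph{direct} if its restriction to $H$ is $\theta$.
\item It is a \emph{$(\gamma,\beta)$-repair}, where $\beta\notin m_\varphi(u)$, if its restriction to $H$ is obtained by swapping some $(\gamma,\beta)$-chains of $\theta$, and its edges of colours $\gamma$ and $\beta$ at $u$ lead to two vertices that both lack $\beta$. These vertices are its \emph{anchors}.
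\end{itemize}
\end{definition}

The two anchors lie on different $(\gamma,\beta)$-chains of $\theta$. Otherwise they would be the two endpoints of one chain, and their edges to $u$ could not receive different colours.

\begin{lemma}\label{lem:compare}
The following hold for the repairs of $\varphi$.
\begin{enumerate}[(a)]
\item All direct repairs are equivalent. If $e$ is the only hole of $\varphi$, every repair is equivalent to $\varphi$.
\item A $(\gamma,\beta)$-repair is equivalent to every direct repair with a colour $\gamma'\neq\gamma$, and to every $(\gamma',\beta')$-repair with $\gamma'\neq\gamma$ and $\beta'\neq\beta$.
\item For fixed $\gamma$ and $\beta$, all $(\gamma,\beta)$-repairs are equivalent.
\item Consider a $(\gamma,\beta)$-repair whose anchors lie on the chains $X$ and $Y$, and a direct repair with colour $\gamma$ whose edges of colours $\gamma$ and $\beta$ at $u$ lead to the $(\gamma,\beta)$-chains $X'$ and $Y'$ of $\theta$. They are equivalent unless $\{X',Y'\}=\{X,Y\}$.
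\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $u$ misses $\gamma$ in some state. Then we can swap any $(\gamma,\beta)$-chains of its restriction to $H$, provided that we recolour with $\gamma$ the $\beta$-edge at $u$ if it leads to a swapped chain. The new state is equivalent to the old one by Lemma~\ref{lem:two}. Together with Lemma~\ref{lem:star}, this proves~(a).

In (b), each repair misses at $u$ the colour of the other. For two non-direct repairs, the pairs $\{\gamma,\beta\}$ and $\{\gamma',\beta'\}$ are disjoint, so the swaps commute. In each repair we can therefore perform the swaps made by the other one, if any. The resulting states agree on $H$, and Lemma~\ref{lem:star} applies.

For (c) and (d), take a $(\gamma,\beta)$-repair with anchors on $X$ and $Y$. Swap in $\theta$ any set of chains containing exactly one of $X$ and $Y$, give $\gamma$ and $\beta$ to the edges from $u$ to the anchors accordingly, and keep the other edges at $u$ as in the repair. By Lemma~\ref{lem:two}, this is an equivalent state. The same holds for the direct repair in~(d), with any set of chains containing both or neither of $X'$ and $Y'$. In both (c) and (d), some set of chains suits the two repairs at once, and Lemma~\ref{lem:star} applies.
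\end{proof}

To protect a repair from the next move, we restrict the colours that it may use at $u$. A \emph{list system} $\Lambda$ for $\varphi$ assigns two colours to each neighbour $y$ of $u$ with $uy\neq g$. For $y\neq v$, the list $\Lambda(y)$ consists of $\varphi(uy)$ and one colour missing at $y$. The list $\Lambda(v)$ consists of two colours missing at $v$. We call the chosen missing colours \emph{spares}. A repair is \emph{based on $\Lambda$} if it leaves $g$ uncoloured, the lists of its anchors (if any) contain $\beta$, and every other coloured edge $uy$ has its colour in $\Lambda(y)$.

A \emph{$\Lambda$-fan} is a fan at $u$, starting at $v$, in which each $c_{i+1}$ is a spare of $y_i$. A colour $\beta\notin m(u)$ is \emph{double} if two $\Lambda$-fans end with $\beta$ at different vertices.

\begin{observation}\label{obs:exist}
If a $\Lambda$-fan ends with $\gamma\in m(u)$, then there is a direct repair with colour $\gamma$ based on $\Lambda$. If $\beta$ is double, then for every $\gamma\in m(u)$ there is a $(\gamma,\beta)$-repair based on $\Lambda$. In particular, $\varphi$ has a repair.
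\end{observation}

\begin{proof}
In the first case, rotate the fan to its last vertex and give $\gamma$ to the edge just uncoloured. In the second, one of the two fans ends at a vertex whose $(\gamma,\beta)$-chain $K$ in $\varphi$ avoids $u$. Swap $K$, and let $y_i$ be the first vertex of this fan that lies on $K$ and has $c_{i+1}=\beta$. Each earlier vertex $y_j$ still misses $c_{j+1}$, so we can rotate to $y_i$ and give $\gamma$ to $uy_i$. Finally, some $\Lambda$-fan is a path or a comet, and the last colour of a comet is double.
\end{proof}

The next lemma is the core of the proof. A fill or a shift is \emph{inner} if it only involves edges of $H$.

\begin{lemma}\label{lem:select}
Let $\Lambda$ be a list system for $\varphi$, let $\gamma,\gamma'\in m(u)$ be distinct, and let $\psi$ be a repair with colour $\gamma$. Then $\psi$ is equivalent to a repair $\psi^*$ based on $\Lambda$ that is direct or has colour $\gamma$ or $\gamma'$.

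Suppose moreover that an inner move turns $\varphi$ into $\varphi'$, and that $\Lambda$ is also a list system for $\varphi'$. Then $\psi^*$ can be chosen so that it is direct, or its anchors lie on different chains of $\theta'$ as well, where $\theta'$ is the restriction of $\varphi'$ to $H$.
\end{lemma}

\begin{proof}
We may assume that $\psi$ is equivalent to no direct repair based on $\Lambda$. We may also replace $\psi$ with an equivalent repair with colour $\gamma'$, and exchange the names of $\gamma$ and $\gamma'$. If there is an inner move, let it give the colour $a$ to the hole $xy$, where $a\in m_\varphi(x)$.

If $\psi$ is direct, then by Lemma~\ref{lem:compare}(a) no $\Lambda$-fan is a path. So some colour $\beta$ is double, and by Lemma~\ref{lem:compare}(b) we can replace $\psi$ with a $(\gamma',\beta)$-repair. We thus assume that $\psi$ is a $(\gamma,\beta)$-repair.

Suppose that there are two double colours $\beta_1$ and $\beta_2$, with $\beta_1\neq\beta$, say. By Lemma~\ref{lem:compare}(b), $\psi$ is equivalent to a $(\gamma',\beta_1)$-repair based on $\Lambda$, and hence to a $(\gamma,\beta_2)$-repair based on $\Lambda$. One of these two disjoint pairs of colours avoids $a$. Its chains are the same in $\theta$ and $\theta'$, so we are done. If there is just one double colour $\beta_1$ and $\beta_1\neq\beta$, we replace $\psi$ with a $(\gamma',\beta_1)$-repair. We may therefore assume that
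\begin{equation}\label{eq:tight}
\text{no colour but $\beta$ is double, and no $\Lambda$-fan ends with a colour of $m(u)\setminus\{\gamma\}$,}
\end{equation}
where the second part follows from Lemma~\ref{lem:compare}(b).

From now on, chains are $(\gamma,\beta)$-chains of $\theta$. A \emph{tip} is a pair $(z,c)$ such that $z\in V(H)$ lacks the colour $c\in\{\beta,\gamma\}$. It lies on the chain containing $z$, and every chain has at most two tips. Let $X$ and $Y$ be the chains of the anchors of $\psi$. Each of them has a tip of colour $\beta$.

\medskip\noindent\emph{Four tips.}
From each of the two spares of $v$, grow a $\Lambda$-fan until it first ends with $\beta$ or $\gamma$. Let $A$ and $A'$ be the tips formed by the last vertex and the last colour of these two fans. Let $uz_0$ be the edge coloured $\beta$ in $\varphi$, and let $B=(z_0,\beta)$. If one of the fans ends with $\beta$, name its tip $A$, and extend this fan through $z_0$ until it ends with $\beta$ or $\gamma$ again. This defines a fourth tip $C$.

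By~\eqref{eq:tight}, none of these three sequences stops at another colour of $m(u)$. None of them revisits a vertex, and they share no vertex but $v$. Indeed, at the first repeated vertex $z$, the colour $\varphi(uz)\neq\beta$ would be double. In particular, the tips are distinct.

By a \emph{pair} we mean one tip among $A,A'$ together with one tip among $B,C$ (just $B$, if $C$ is undefined). Given a pair, rotate the corresponding fan to the vertex of the first tip. Then uncolour $uz_0$, and rotate the extension from $z_0$ to the vertex of the second tip. The edges from $u$ to these two vertices are now uncoloured, and all coloured edges at $u$ have colours from their lists other than $\beta$ and $\gamma$. Consequently:
\begin{itemize}
\item If the two tips have different colours, we obtain a direct repair with colour $\gamma$ based on $\Lambda$. We call such a pair \emph{mixed}.
\item If both tips have colour $\beta$ and lie on different chains, swapping one of these chains gives a $(\gamma,\beta)$-repair based on $\Lambda$. It is equivalent to $\psi$ by Lemma~\ref{lem:compare}(c). We call such a pair \emph{usable}.
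\end{itemize}
By Lemma~\ref{lem:compare}(d), every mixed pair has one tip on $X$ and the other on $Y$. If there is a mixed pair, the same lemma shows that this also holds for every usable pair.

If $A$ and $A'$ both had colour $\gamma$, the mixed pairs $\{A,B\}$ and $\{A',B\}$ would force them to be the two tips of $X$ or of $Y$. This chain would have no tip of colour $\beta$, which is impossible. So $A$ has colour $\beta$, and $C$ is defined. We claim that one of the following holds.
\begin{enumerate}[(I)]
\item The four tips lie on two chains, and some pair is usable.
\item The four tips have colour $\beta$ and lie on at least three chains.
\end{enumerate}
If all four have colour $\beta$, this is clear, because one of $\{A,B\}$ and $\{A,C\}$ is usable. Otherwise there are three cases.
\begin{itemize}
\item If only $A'$ has colour $\gamma$, the mixed pairs put $A'$ on one of $X,Y$, and both $B$ and $C$ on the other.
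\item If only $C$ has colour $\gamma$, the mixed pairs put $C$ on one of $X,Y$, and both $A$ and $A'$ on the other.
\item If both have colour $\gamma$, the mixed pairs $\{A',B\}$ and $\{A,C\}$ put all four tips on $X$ and $Y$. Each of these chains contains one of $A$ and $B$.
\end{itemize}
In each case $A$ and $B$ lie on different chains. So $\{A,B\}$ is usable and lies on $X$ and $Y$, and (I) holds. This proves the claim. Since there is a usable pair in both (I) and (II), it also proves the first part of the lemma.

\medskip\noindent\emph{The move.}
If $a\notin\{\beta,\gamma\}$, the chains of $\theta$ and $\theta'$ coincide, so assume that $a\in\{\beta,\gamma\}$. The four tips come from $\Lambda$, so they are also tips for $\theta'$.

In case (I), note that $(x,a)$ is a tip for $\theta$ but not for $\theta'$. It is thus not one of the four, and $x$ lies on neither of their two chains. A two-coloured path of $\theta'$ joining the two vertices of a usable pair would have to use the edge $xy$, so it would contain a two-coloured path of $\theta$ from one of them to $x$. Hence these vertices lie on different chains of $\theta'$.

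In case (II), at most one of the four pairs lies within a single chain of $\theta$. At most two lie within a single chain of $\theta'$, since such pairs are disjoint. Some pair is therefore usable and lies on two different chains of $\theta'$.
\end{proof}

We can now follow the moves of $G-e$. We start with the inner ones.

\begin{lemma}\label{lem:inner}
If an inner move turns $\varphi$ into $\varphi'$, then every repair of $\varphi$ is equivalent to a repair of $\varphi'$.
\end{lemma}

\begin{proof}
Every edge coloured in both $\varphi$ and $\varphi'$ has the same colour in both. So each vertex misses a common colour in $\varphi$ and $\varphi'$, and $v$ misses two. Let $\Lambda$ be a list system for both, and let $\psi^*$ be given by the second part of Lemma~\ref{lem:select}. Let $a$ be the colour of the move.

If $\psi^*$ is direct, or is a $(\gamma,\beta)$-repair with $a\notin\{\beta,\gamma\}$, then the same move applies to $\psi^*$, because the colours in the lists remain available in $\theta'$. The result is a repair of $\varphi'$. Otherwise, swap in $\theta'$ the chain of one anchor, give $\gamma$ and $\beta$ to the edges from $u$ to the anchors, and colour the other edges at $u$ as in $\psi^*$. This is a $(\gamma,\beta)$-repair of $\varphi'$, and it is equivalent to $\psi^*$ by Lemma~\ref{lem:two}.
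\end{proof}

\begin{lemma}\label{lem:enter}
Suppose that $\varphi'$ is obtained by shifting a colour $a$ onto a hole $yz$ of $H$, evicting $uy$. Then every repair of $\varphi$ is equivalent to a repair of $\varphi'$.
\end{lemma}

\begin{proof}
The colour $a$ is missing at $z$ in $\varphi$. As $z$ is an end of a hole, we can choose a list system $\Lambda$ in which $z$, if it has a list, does not have $a$ in it. By Lemma~\ref{lem:select}, it suffices to consider a repair $\psi$ based on $\Lambda$. Its colour $\gamma$ differs from $a$, since $a$ is present at $u$ in $\varphi$.

Suppose that $\psi$ is direct, or is a $(\gamma,\beta)$-repair with $\beta\neq a$. Then no edge of $H$ at $y$ or $z$ has colour $a$ in $\psi$. Give $a$ to $yz$ and uncolour the edge of colour $a$ at $u$. This takes one shift, or a fill and an erasure, and the result is a repair of $\varphi'$.

Suppose now that $\psi$ is a $(\gamma,a)$-repair. As $z$ is not an anchor, some anchor $P$ is different from both $y$ and $z$. Let $Q$ be the other anchor. Colour $H$ as in $\varphi'$, give $a$ to $uP$, leave $uQ$ uncoloured, and colour the other edges at $u$ as in $\psi$. This is a direct repair of $\varphi'$ with colour $a$, and it is equivalent to $\psi$ by Lemma~\ref{lem:two}.
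\end{proof}

When both holes are at $u$, a move may use up the very colour of the repair. However, $u$ then misses a third colour, which lets us compare any two repairs.

\begin{lemma}\label{lem:both}
If $g$ is incident with $u$, then all repairs of $\varphi$ are equivalent.
\end{lemma}

\begin{proof}
Let $\psi_1$ and $\psi_2$ be repairs with colours $\gamma_1$ and $\gamma_2$, and choose $a\in m(u)\setminus\{\gamma_1,\gamma_2\}$. If $\varphi$ has a direct repair with colour $a$, both are equivalent to it by Lemma~\ref{lem:compare}(a) and~(b). Assume that it has none.

Apply Lemma~\ref{lem:vizing} in $G-e$ to the hole $g$ and the colour $a$, and let $\chi$ be the full colouring of $G-e$ that is reached. The initial shifts change neither $\theta$ nor $m(u)$, so they do not change the set of repairs, and we may assume that they have been made. The next move gives $a$ to $g$. It is not a fill, as the result would be a direct repair with colour $a$. So it evicts an edge of $H$, producing a colouring $\varphi'$, and all later moves are inner.

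For $i=1,2$, apply Lemma~\ref{lem:select} to $\psi_i$, with any list system and with $\gamma'\in m(u)\setminus\{\gamma_i,a\}$. We obtain an equivalent repair that leaves $g$ uncoloured and whose colour is not $a$. In this repair $u$ misses $a$, and the edges of colour $a$ are the same as in $\varphi$. We can thus shift $a$ onto $g$, and this gives a repair of $\varphi'$. By Lemma~\ref{lem:inner}, it is equivalent to a repair of $\chi$, and hence to $\chi$ by Lemma~\ref{lem:compare}(a). So $\psi_1\sim\chi\sim\psi_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:states}]
We fix $k$ and use induction on the number of edges, the case without edges being trivial. By Lemma~\ref{lem:vizing}, it suffices to show that any two full colourings $\sigma$ and $\tau$ of $G$ are equivalent. Choose an edge $e=uv$. By induction, moves in $G-e$ lead from the restriction $\varphi_0$ of $\sigma$ to the restriction $\varphi_t$ of $\tau$. Now $\sigma$ is a direct repair of $\varphi_0$ and $\tau$ is a direct repair of $\varphi_t$, and all repairs of $\varphi_t$ are equivalent by Lemma~\ref{lem:compare}(a). It is therefore enough to prove that, whenever a move of $G-e$ turns $\varphi$ into $\varphi'$, every repair $\psi$ of $\varphi$ is equivalent to a repair of $\varphi'$.

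Suppose that the move erases an edge $f$. Then $\psi$ is full, and $\psi\sim\varphi$ by Lemma~\ref{lem:compare}(a). If $f$ is in $H$, erasing $f$ in $\psi$ gives a repair of $\varphi'$. If $f$ is incident with $u$, then $\varphi$ itself is a direct repair of $\varphi'$.

Otherwise the move colours the hole $g$. If $g$ is in $H$, we apply Lemma~\ref{lem:inner} or Lemma~\ref{lem:enter}. If $g$ is incident with $u$, then by Lemma~\ref{lem:both} we only need one repair of $\varphi$ that is equivalent to a repair of $\varphi'$. Recall that $\varphi'$ has a repair, by Observation~\ref{obs:exist}.
\begin{itemize}
\item If the move evicts an edge at $u$, then $\varphi$ and $\varphi'$ have the same repairs.
\item If the move is a fill, then $\varphi'$ is a direct repair of $\varphi$, and it is equivalent to its own repairs by Lemma~\ref{lem:compare}(a).
\item If the move evicts an edge of $H$, we apply Lemma~\ref{lem:enter} to the reverse move and to any repair of $\varphi'$.\qedhere
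\end{itemize}
\end{proof}

\section{Conclusion}

With $\Delta+1$ colours, one uncoloured edge is enough to pass between any two proper edge colourings of any graph. The proof rests on two facts. Kempe changes and inversions of cycles can be performed while the hole is elsewhere, and the second hole created by the induction can be repaired consistently along a whole sequence of moves.

Each step of the induction may multiply the length of the sequence, so the argument gives no polynomial bound on the distance between two colourings. Such a bound would be a necessary step towards rapid mixing. It is also natural to ask whether Theorem~\ref{th:main} extends to multigraphs of maximum multiplicity $\mu$ with $\Delta+\mu$ colours.

\end{document}
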